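# A diagonal proof of upward stability transfer for tame abstract elementary classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin, Kueker and VanDieren proved that a $\kappa$-weakly tame abstract elementary class with amalgamation that is stable in $\kappa\ge \mathrm{LS}(\mathcal K)$ is stable in every $\kappa^{+n}$. We give a short, self-contained proof by diagonalization. It needs no tree construction, no cardinal exponentiation, and none of the existence or uniqueness theorems for non-splitting. The same argument gives their second theorem, on stability in all cardinals.

## 1. Introduction

The following theorems are due to Baldwin, Kueker and VanDieren [2]. Throughout, $\mathcal K$ is an abstract elementary class (AEC) with amalgamation, and types are Galois types.

**Theorem A.** *Suppose that $\mathrm{LS}(\mathcal K)\le\kappa$ and that $\mathcal K$ is $\kappa$-weakly tame and stable in $\kappa$. Then $\mathcal K$ is stable in $\kappa^{+n}$ for every $n<\omega$.*

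**Theorem B.** *Suppose that $\mathrm{LS}(\mathcal K)=\aleph_0$ and that $\mathcal K$ is $\aleph_0$-tame, $\omega$-local and stable in $\aleph_0$. Then $\mathcal K$ is stable in every infinite cardinal.*

### Previous proofs

The simplest proof of Theorem A previously known to me is essentially that of [2]. It counts types using three earlier results.

1. Universal extensions exist (Shelah [6, II.1.16]; see [3] for a proof).
2. Every type over a model of size at least $\kappa$ does not $\kappa$-split over some submodel of size $\kappa$ (Shelah [5, 3.3]).
3. Non-splitting extensions are unique above a universal extension of the base ([5]; VanDieren [7, I.4.12]).

The main difficulty lies in (2). Its standard proof takes the least $\theta$ with $2^\theta>\kappa$ and builds a splitting chain of length $\theta$. It copies this chain coherently along a binary tree of height $\theta$, and collects the models at the $2^{<\theta}$ nodes into one model of size $\kappa$. It then checks that the $2^\theta$ branches give distinct types. See also [1, Chapter 12].

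Theorem B has a separate proof in [2], modelled on Morley's. It analyses types with many extensions, builds a tree of them, and uses the existence of upper bounds for $\omega$-chains of types.

Later work extends these theorems using more machinery. Lieberman [4] obtains transfer theorems from rank functions when $\kappa^{\aleph_0}>\kappa$, bounding the ranks by a tree argument. Vasey [8, 9] obtains much more information about the stability spectrum, building on (1)–(3).

### What is new

The new contribution is the proof of Proposition 2 below. It replaces (2), (3), the counting argument of [2], and the separate argument for Theorem B.

Instead of constructing more than $\kappa$ types over a small model, we fix the small model and list its types *in advance*. We then construct a single embedding that produces a type missing from the list. This needs one increasing sequence of maps in place of a tree.

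Some ingredients are old. Recovering a type by pulling it back from a universal extension is the idea behind (3). Two embeddings that agree on a base but disagree about a type form the configuration behind Shelah's splitting. The diagonal method is Cantor's. We still use (1), and include its usual proof, written with automorphisms. Nothing is assumed beyond the AEC axioms and the monster model.

## 2. Preliminaries

As in [2], we work in a monster model $\mathfrak C$ for the joint embedding class of the model whose types are being counted. If that class does not have arbitrarily large models, $\mathfrak C$ is its maximal model. This convention adds no hypothesis.

A *model* is a strong submodel of $\mathfrak C$, with the usual size convention, and an *embedding* is a $\mathcal K$-embedding. Inclusions between models are embeddings, by coherence. The union of an increasing chain of embeddings is an embedding. Every embedding of a model into $\mathfrak C$ extends to an automorphism of $\mathfrak C$. "Fixing" always means fixing pointwise.

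The type $\mathrm{tp}(a/A)$ is the orbit of $a$ under the automorphisms of $\mathfrak C$ fixing $A$, and $S(A)$ is the set of types over $A$. We recall the definitions in the theorems.

- $\mathcal K$ is *stable in $\mu$* if $|S(A)|\le\mu$ for all models $A$ of size $\mu$.
- $M$ is *saturated* if it realizes all types over its submodels of size less than $|M|$.
- $\mathcal K$ is *$\kappa$-tame* if distinct types over a model $M$ of size at least $\kappa$ always differ on some submodel of size $\kappa$. It is *$\kappa$-weakly tame* if this holds for saturated $M$.
- $\mathcal K$ is *$\omega$-local* if every increasing $\omega$-chain of types has a unique common extension to the union of the domains. We use only the uniqueness.

For an embedding $f:A\to B$ and $p=\mathrm{tp}(b/B)$, define the *pullback*
$$f^*p=\mathrm{tp}(\sigma^{-1}b/A),$$
where $\sigma$ is an automorphism extending $f$. This is well defined: if $\sigma'$ also extends $f$ and $\tau$ fixes $B$, then $(\sigma')^{-1}\tau\sigma$ fixes $A$ and sends $\sigma^{-1}b$ to $(\sigma')^{-1}\tau b$. We have $(gf)^*=f^*g^*$. Pullback along an inclusion is restriction, which is surjective.

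Call a model $A'\supseteq A$ *universal over $A$* if every subset of $\mathfrak C$ of size at most $|A|$ is mapped into $A'$ by some automorphism fixing $A$. Then $A'$ realizes every type over $A$. It also has the following extension property.

> **(E)** If $D\subseteq D'$ are models and $|D'|\le|A|$, then every embedding $D\to A$ extends to an embedding $D'\to A'$.

To see this, extend the embedding to an automorphism, and then move the image of $D'$ into $A'$ while fixing $A$.

**Lemma 1** (Shelah). *If $\mathcal K$ is stable in $\mu\ge\mathrm{LS}(\mathcal K)$, then every model $A$ of size $\mu$ has a universal extension of size $\mu$.*

*Proof.* By stability there is an increasing continuous chain $(A_i)_{i\le\mu}$ of models of size $\mu$ such that $A_0=A$ and $A_{i+1}$ realizes every type over $A_i$. We show that $A_\mu$ is universal over $A$.

Given $\{x_i:i<\mu\}\subseteq\mathfrak C$, we build increasing embeddings $g_i:A_i\to\mathfrak C$ with $x_i$ in the range of $g_{i+1}$. Start with the inclusion and take unions at limits. Given $g_i$, extend it to an automorphism $\sigma$. Since $A_{i+1}$ realizes $\mathrm{tp}(\sigma^{-1}x_i/A_i)$, some automorphism $\tau$ fixing $A_i$ satisfies $\sigma^{-1}x_i\in\tau(A_{i+1})$. Put $g_{i+1}=\sigma\tau{\restriction}A_{i+1}$.

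Finally, extend $g_\mu$ to an automorphism. Its inverse fixes $A$ and maps every $x_i$ into $A_\mu$. ∎

## 3. The diagonal argument

In this section assume that
$$\mathrm{LS}(\mathcal K)\le\kappa<\lambda,\qquad \kappa\le\operatorname{cf}\lambda,\qquad \mathcal K\text{ is stable in every }\mu\text{ with }\kappa\le\mu<\lambda .$$
For Theorem A only the case $\lambda=\kappa^+$ is needed.

A *universal chain* is an increasing continuous chain of models $(M_\alpha)_{\alpha<\lambda}$ such that $\kappa\le|M_\alpha|\le\kappa+|\alpha|$ and $M_{\alpha+1}$ is universal over $M_\alpha$.

Every model $N=\{a_\alpha:\alpha<\lambda\}$ of size $\lambda$ is contained in the union of a universal chain. Indeed, start with a submodel of size $\kappa$. Using Lemma 1, let $M_{\alpha+1}$ be a model of size $|M_\alpha|$ that contains $a_\alpha$ and a universal extension of $M_\alpha$.

Fix a universal chain, with union $M$. Call a set *bounded* if it is contained in some $M_\alpha$. Let $\mathcal B$ be the family of bounded models of size $\kappa$. It is directed under inclusion, by the Löwenheim–Skolem axiom.

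**Proposition 2.** *If distinct types over $M$ always differ on some member of $\mathcal B$, then $|S(M)|\le\lambda$.*

*Proof.* For each $\alpha<\lambda$ and $B\in\mathcal B$, use universality to choose an embedding
$$h_{\alpha,B}:B\to M_{\alpha+1}\quad\text{fixing }B\cap M_\alpha .$$
Call $p\in S(M)$ *recoverable at $\alpha$* if
$$p{\restriction}B=h_{\alpha,B}^*\,(p{\restriction}M_{\alpha+1})\tag{$*$}$$
for all sufficiently large $B\in\mathcal B$, that is, for all those containing some fixed member of $\mathcal B$.

Suppose two types are recoverable at $\alpha$ and agree on $M_{\alpha+1}$. By $(*)$ and directedness they agree on every member of $\mathcal B$, so they are equal. Hence at most $\sum_{\alpha<\lambda}|S(M_{\alpha+1})|\le\lambda$ types are recoverable at some $\alpha$.

It remains to rule out a type $p\in S(M)$ that is recoverable at no $\alpha$. Suppose there is one. Since $|M_\kappa|=\kappa$, we can list
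$$S(M_\kappa)=\{q_i:i<\kappa\}.$$
We build increasing embeddings $f_i:M_i\to M$ for $i<\kappa$, each with bounded range, such that
$$f_{i+1}^*p\ne q_i{\restriction}M_{i+1}.\tag{$**$}$$
Their union is then an embedding $f:M_\kappa\to M$, and the type $f^*p\in S(M_\kappa)$ differs from every $q_i$. This is the desired contradiction.

Let $f_0$ be the inclusion. At a limit $i<\kappa$ take the union, whose range is bounded because $i<\operatorname{cf}\lambda$. Given $f_i$, let $D$ be its range and choose $\alpha$ with $D\subseteq M_\alpha$. Since $p$ is not recoverable at $\alpha$, there is $B\in\mathcal B$ containing $D$ for which $(*)$ fails. We obtain $f_{i+1}$ in three steps.

1. By (E), extend $f_i^{-1}:D\to M_i$ to an embedding $e:B\to M_{i+1}$.

2. The inclusion and $h_{\alpha,B}$ are two embeddings $B\to M$ that fix $D$ and give different pullbacks of $p$. So one of them, call it $u$, satisfies
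$$u^*p\neq e^*(q_i{\restriction}M_{i+1}).$$

3. The range of $u$ lies in some $M_\beta$. By (E), extend $ue^{-1}:e(B)\to M_\beta$ to an embedding $f_{i+1}:M_{i+1}\to M_{\beta+1}$. Thus $f_{i+1}e=u$.

For $x\in M_i$ we have $f_{i+1}(x)=f_{i+1}ef_i(x)=uf_i(x)=f_i(x)$, so $f_{i+1}$ extends $f_i$. Moreover,
$$e^*(f_{i+1}^*p)=u^*p\ne e^*(q_i{\restriction}M_{i+1}),$$
which gives $(**)$. ∎

## 4. Proofs of the theorems

**Proof of Theorem A.** A $\kappa$-weakly tame class is $\kappa^+$-weakly tame, since a submodel on which two types differ can be enlarged. By induction on $n$, it therefore suffices to prove stability in $\lambda=\kappa^+$.

Let $N$ be a model of size $\kappa^+$, and let $M\supseteq N$ be the union of a universal chain. Every submodel of $M$ of size at most $\kappa$ lies in some $M_\alpha$, so every type over it is realized in $M_{\alpha+1}$. Thus $M$ is saturated, and $\mathcal B$ consists of all its submodels of size $\kappa$. Weak tameness now gives the hypothesis of Proposition 2, and so
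$$|S(N)|\le|S(M)|\le\kappa^+.\qquad∎$$

**Proof of Theorem B.** Take $\kappa=\aleph_0$ and argue by induction on $\lambda>\aleph_0$. The induction hypothesis gives the assumptions of Section 3. Let $N$ be a model of size $\lambda$, and let $M\supseteq N$ be the union of a universal chain.

Any two distinct types over $M$ differ on some $M_\alpha$. If $\operatorname{cf}\lambda>\omega$, this follows from tameness, because countable subsets of $M$ are bounded. If $\operatorname{cf}\lambda=\omega$, it follows from $\omega$-locality along a cofinal subchain of length $\omega$.

By tameness applied to $M_\alpha$, the two types then differ on a member of $\mathcal B$. Proposition 2 gives $|S(N)|\le|S(M)|\le\lambda$. ∎
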